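\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\dd}{\mathrm d}

\title[Surgery and spectral Ricci bounds]{Surgery and classification under spectral Ricci lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

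\begin{document}
\begin{abstract}
We prove that on an $n$-manifold the bound $\lambda_1(-\gamma\Delta+\Ric)>\lambda$ is preserved by surgery of codimension $3\leq q\leq n-1$, provided
\[
\gamma>\frac{4}{n-2+\sqrt{(q-1)(n-2)}}.
\]
The metric changes only near the surgery sphere, and the constant is optimal among rotationally symmetric constructions. This answers a question of Antonelli--Xu, in a much larger range of $\gamma$ than the one they proposed.

We deduce a classification of Gromov--Lawson--Stolz type. For $n\geq5$ and $\gamma$ in an explicit interval around $\frac4{n-1}$, a closed simply connected $n$-manifold admits a metric with $\lambda_1(-\gamma\Delta+\Ric)>0$ if and only if it admits one with positive scalar curvature. The interval contains values of $\gamma$ for which the spectral versions of the theorems of Bonnet--Myers, Bishop, and Cheeger--Gromoll all hold.
\end{abstract}
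\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold without boundary, with $n\geq3$. We write $\Ric_g$ for the Ricci tensor and $\Ric(x)$ for its smallest eigenvalue at $x$. Given $\gamma>0$, set
\[
\lambda_1(-\gamma\Delta+\Ric):=\inf\Big\{\int_M\gamma|\nabla\varphi|^2+\Ric\,\varphi^2:\ \varphi\in C^1_c(M),\ \int_M\varphi^2=1\Big\}.
\]
By \cite{FCS80}, this number is at least $\lambda$ if and only if some positive $u\in C^2(M)$ satisfies $-\gamma\Delta u+\Ric\, u\geq\lambda u$. Equivalently,
\begin{equation}\label{eq:R}
\cR(g,u):=\Ric_g-\gamma\frac{\Delta u}{u}\,g\geq\lambda g.
\end{equation}

Much of comparison geometry extends to this setting. If $\gamma\leq\frac{n-1}{n-2}$, a closed manifold with $\lambda_1(-\gamma\Delta+\Ric)\geq n-1$ has finite fundamental group and volume at most $|\Sph^n|$, see \cite{AX24}. If $\gamma<\frac4{n-1}$, its diameter is bounded in terms of $n$ and $\gamma$, see \cite{Xu23}. In the latter range the splitting theorem holds under $\lambda_1(-\gamma\Delta+\Ric)\geq0$, see \cite{APX24,CMMR24}. This leads one to ask which manifolds carry such metrics. The following is a rephrasing of \cite[Question 1]{ALS26}.

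\begin{question}[Antonelli--Li--Sweeney]\label{q:ALS}
For which $\gamma$ does every closed $n$-manifold with $\lambda_1(-\gamma\Delta+\Ric)\geq0$ admit a metric of nonnegative Ricci curvature?
\end{question}

For positive scalar curvature, the existence problem on simply connected manifolds of dimension $n\geq5$ was solved by Gromov--Lawson and Stolz \cite{GL80,Sto92}. The solution rests on the surgery theorem of \cite{GL80,SY79}. No such theorem is available for positive Ricci curvature: the results of \cite{ShY91,Wra98} require the surgery sphere to be small compared with its normal discs. For the Bakry--\'Emery tensor, Reiser--Tripaldi \cite{RT24} perform local surgery on certain round, totally geodesic spheres, and W.-Q.~Li \cite{Li26} treats homotopy spheres.

In the spectral setting, Antonelli--Xu \cite{AX25} showed that connected sums preserve $\lambda_1(-\gamma\Delta+\Ric)>\lambda$ precisely when $\gamma>\frac{n-1}{n-2}$. In the same paper they asked about the other codimensions.

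\begin{question}[Antonelli--Xu]\label{q:AX}
Let $3\leq q\leq n-1$ and $\gamma>\frac{q-1}{q-2}$. Is the condition $\lambda_1(-\gamma\Delta+\Ric)>\lambda$ preserved by surgeries of codimension at least $q$?
\end{question}

We answer Question \ref{q:AX}, and we use the answer to solve the existence problem on simply connected manifolds for $\gamma$ in an interval around $\frac4{n-1}$.

\subsection{Main results}
For $3\leq q\leq n-1$, define
\[
\gamma_{n,q}:=\frac{4}{n-2+\sqrt{(q-1)(n-2)}}.
\]
These constants satisfy
\begin{equation}\label{eq:order}
\frac2{n-2}=\gamma_{n,n-1}\leq\dots\leq\gamma_{n,3}<\frac4{n-1}<\frac{4(n-1)}{n(n-2)}\leq\frac{n-1}{n-2}.
\end{equation}

\begin{theorem}\label{thm:surgery}
Let $3\leq q\leq n-1$, $\gamma>\gamma_{n,q}$, and $\lambda\in\R$. Let $(M^n,g)$ be complete, with $\lambda_1(-\gamma\Delta+\Ric)>\lambda$. Let $L\subset M$ be an embedded $(n-q)$-sphere with framed normal bundle, and let $U$ be a neighborhood of $L$.

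Then the manifold obtained by surgery on $L$ inside $U$ has a complete metric which equals $g$ on $M\setminus U$ and satisfies $\lambda_1(-\gamma\Delta+\Ric)>\lambda$.
\end{theorem}

\begin{remark}
We comment on the range of $\gamma$ and on the proof.
\begin{enumerate}
\item Since $\gamma_{n,q}\leq1$, Theorem \ref{thm:surgery}, together with the codimension $n$ case in \cite{AX25}, gives a positive answer to Question \ref{q:AX}. Unlike the threshold for connected sums, $\gamma_{n,q}$ tends to zero as $n\to\infty$.
\item For $\gamma<\gamma_{n,q}$ no rotationally symmetric construction works (Proposition \ref{prop:sharp}). For $\gamma<\frac1{n-2}$ the statement is false regardless of symmetry (Proposition \ref{prop:small}). We do not know whether it holds for $\frac1{n-2}\leq\gamma\leq\gamma_{n,q}$.
\item The handle is not a Gromov--Lawson handle. It is modeled on the horn
\[
\dd s^2+s^{2\tau}g_{\Sph^{n-q}}+s^{2\beta}g_{\Sph^{q-1}},\qquad \beta>\tau>1.
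\]
The horn has negative Ricci curvature of order $s^{-2}$, which Hardy's inequality must absorb. Increasing $\beta$ improves the Hardy constant, and it does no harm in the directions of $\Sph^{q-1}$, because that factor is small and positively curved. The condition $\gamma>\gamma_{n,q}$ is what allows $\tau>1$. Then $L$ shrinks faster than linearly, and it can be capped off within an arbitrarily short distance. The effect resembles that of the drawstrings of scalar curvature geometry \cite{LNN23,KX23}.
\end{enumerate}
\end{remark}

Our second result is the classification. Here $\alpha(M)\in KO_n$ is the index of the Dirac operator of a closed spin manifold.

\begin{theorem}\label{thm:class}
Let $n\geq5$, and assume
\begin{equation}\label{eq:window}
\frac{4}{n-2+\sqrt{2(n-2)}}<\gamma\leq\frac{4(n-1)}{n(n-2)}.
\end{equation}
For a closed simply connected manifold $M^n$ the following are equivalent:
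\begin{enumerate}
\item $M$ admits a metric with $\lambda_1(-\gamma\Delta+\Ric)>0$;
\item $M$ admits a metric with positive scalar curvature;
\item either $M$ is not spin, or $M$ is spin and $\alpha(M)=0$;
\item for every $\eps>0$, $M$ admits a metric with $\lambda_1(-\gamma\Delta+\Ric)\geq n-1$ and volume larger than $|\Sph^n|-\eps$.
\end{enumerate}
The implication $(3)\Rightarrow(4)$ holds for every $\gamma>\gamma_{n,3}$.
\end{theorem}

\begin{remark}
The equivalence of (2) and (3) is the theorem of Gromov--Lawson and Stolz, and $(1)\Rightarrow(2)$ is a familiar consequence of the conformal Laplacian. The new implication is $(3)\Rightarrow(4)$. It shows in particular that the volume bound of \cite{AX24} is optimal on each of these manifolds, so that it has no accompanying sphere theorem. Surgery alone does not suffice to prove it, because connected sums are not available to add bordism classes. We replace them by a local blow-up (Proposition \ref{prop:blowup}).
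\end{remark}

For positive Ricci curvature, the behavior under connected sum is a well-known open problem, see \cite[Question 1.1]{RT24}. In the range \eqref{eq:window} its spectral version has a complete answer.

\begin{corollary}\label{cor:sum}
Let $n\geq5$, and let $\gamma$ satisfy \eqref{eq:window}. Let $M_1$ and $M_2$ be closed $n$-manifolds admitting metrics with $\lambda_1(-\gamma\Delta+\Ric)>0$. Then $M_1\#M_2$ admits such a metric if and only if $M_1$ or $M_2$ is simply connected.
\end{corollary}

We do not determine the threshold in Question \ref{q:ALS}. We do show that, in the range \eqref{eq:window}, its simply connected case is equivalent to a classical problem, which to our knowledge is open.

\begin{corollary}\label{cor:question}
Let $n\geq5$, and let $\gamma$ satisfy \eqref{eq:window}. The following are equivalent:
\begin{enumerate}
\item every closed simply connected $n$-manifold with $\lambda_1(-\gamma\Delta+\Ric)\geq0$ admits a metric of nonnegative Ricci curvature;
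\item every closed simply connected $n$-manifold with positive scalar curvature admits a metric of nonnegative Ricci curvature.
\end{enumerate}
\end{corollary}

\smallskip
\textbf{Structure of the paper.} Section \ref{sec:prelim} contains the curvature formulas and a normal form near submanifolds of codimension at least three. Section \ref{sec:sharp} contains the two obstructions to surgery for small $\gamma$, and is not used later. Theorem \ref{thm:surgery} is proved in Section \ref{sec:surgery}. In Section \ref{sec:class} we construct the blow-up and prove Theorem \ref{thm:class} and the corollaries.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\chi:\R\to[0,1]$ is a fixed smooth nondecreasing function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. When discussing surgery of codimension $q$ we write
\begin{equation}\label{eq:constants}
p:=n-q\geq1,\quad m:=q-1\geq2,\quad \kappa:=\sqrt{\frac{n-2}{m}}\geq1,\quad \mu:=n-2+m\kappa .
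\end{equation}
Then $\gamma_{n,q}=4/\mu$, $\mu=m\kappa(\kappa+1)$, and $p-1=m(\kappa^2-1)$.

\subsection{Doubly warped metrics}\label{sec:warped}
Let $g_1,g_2$ be the unit round metrics on the factors of $\Sph^p\times\Sph^m$. Consider
\begin{equation}\label{eq:warped}
g=\dd s^2+f(s)^2g_1+\rho(s)^2g_2,\qquad u=u(s)>0,
\end{equation}
and put
\[
A:=\frac{f'}f,\qquad B:=\frac{\rho'}\rho,\qquad H:=pA+mB,\qquad W:=\gamma\frac{u'}u.
\]
The tensor $\cR(g,u)$ is diagonal. Its eigenvalues along $\partial_s$ and along the two factors are
\begin{equation}\label{eq:eigen}
\begin{aligned}
\cR_0&=-H'-pA^2-mB^2-D,\\
\cR_1&=k_1-A'-HA-D,\\
\cR_2&=k_2-B'-HB-D,
\end{aligned}
\qquad D:=\gamma\frac{\Delta u}u=W'+HW+\frac{W^2}\gamma .
\end{equation}
Here $k_1=(p-1)f^{-2}$ and $k_2=(m-1)\rho^{-2}$ are the Ricci eigenvalues of the slice.

In Section \ref{sec:blowup}, $g_1$ and $g_2$ will instead be the vertical and horizontal parts of the round metric for a Hopf fibration, and $p,m$ will be their ranks. Since the fibers are totally geodesic, \eqref{eq:eigen} still holds. The Ricci eigenvalues $k_1,k_2$ of the slice are then other smooth functions of $(f,\rho)$.

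\begin{lemma}\label{lem:corner}
Let $f,\rho,u$ be positive, and smooth up to $s_0$ from either side. Assume that $\rho,u$ are $C^1$, that $f$ is continuous, and that $f'(s_0^-)>f'(s_0^+)$. Then $f,\rho,u$ can be smoothed in any neighborhood of $s_0$ while preserving given strict constant lower bounds on any of $\cR_0,\cR_1,\cR_2,-D$, if these hold up to $s_0$ on both sides.
\end{lemma}
\begin{proof}
We have $D=\gamma u''/u+HW$, and
\begin{align*}
\cR_0&=-pf''/f-m\rho''/\rho-D,\\
\cR_1&=k_1-f''/f-(p-1)A^2-mAB-D,\\
\cR_2&=k_2-\rho''/\rho-(m-1)B^2-pAB-D.
\end{align*}
For fixed $(f,\rho,u,\rho',u')$, the four quantities in the statement are concave in $(f',f'',\rho'',u'')$ and nonincreasing in $f''$. Mollify at scale $\delta$. The Dirac mass in $f''$ is negative, so its contribution can be discarded. After that, on $|s-s_0|\leq\delta$ the mollified $(f',f'',\rho'',u'')$ is within $o(1)$ of a convex combination of its two one-sided limits, while $(f,\rho,u,\rho',u')$ converges uniformly. On $|s-s_0|>\delta$ the $2$-jets change by $o(1)$. So the bounds persist for small $\delta$, also after patching with the original functions by a fixed cutoff.
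\end{proof}

We will twice close up a metric \eqref{eq:warped}, given for $s\geq s_0$, in the following way. Set $\ell:=f(s_0)$ and $s_*:=s_0-\pi\ell/3$. On $[s_*,s_0]$ define
\begin{equation}\label{eq:cap}
f=2\ell\sin\frac{s-s_*}{2\ell},\qquad \rho=a_1+b_1(s-s_*)^2,\qquad u=a_2+b_2(s-s_*)^2,
\end{equation}
where the constants are chosen so that $\rho$ and $u$ are $C^1$ at $s_0$. If $\rho$ and $u$ stay positive, then $g$ and $u$ extend smoothly over $s=s_*$, where the spheres $\Sph^p$ collapse to points. The function $f$ is continuous at $s_0$, with $f'(s_0^-)=\sqrt3/2$.

\subsection{A normal form near a submanifold}
Let $L\subset M$ be a compact submanifold without boundary, of codimension $q\geq3$. Identify a neighborhood of $L$ with a disc bundle in the normal bundle by the exponential map, and let $r$ be the distance to $L$. A metric $h$ on $L$ and a metric connection on the normal bundle determine a \emph{connection metric} on its total space. It is Euclidean on the fibers, equal to the lift of $h$ on the horizontal spaces, and makes the two orthogonal.

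The next lemma uses the Hardy supersolution to create room of order $r^{-2}$. Simplifying the metric near the submanifold is also a standard first step for the conformal Laplacian, compare \cite{BD03}.

\begin{lemma}\label{lem:normal}
Let $\gamma>0$, and let $(M,g)$ be complete with $\lambda_1(-\gamma\Delta+\Ric)>\lambda$. Let $U$ be a neighborhood of $L$, let $g_0$ be any connection metric, and put $c:=\frac{q-2}2$. Then there are a metric $\tilde g$ on $M$ and a positive $u\in C^2(M\setminus L)$ such that:
\begin{enumerate}
\item $\cR(\tilde g,u)\geq\lambda\tilde g$ on $M\setminus L$;
\item $\tilde g=g$ outside a compact subset of $U$;
\item $\tilde g=g_0$ and $u=r^{-c}$ near $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use finitely many charts $(x,y)$, where $x$ are coordinates on $L$ and $y\in\R^q$ comes from a local orthonormal normal frame. Thus $r=|y|$. The coefficients of $g$ and $g_0$ are smooth, and
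\begin{equation}\label{eq:block}
g=g|_L+|\dd y|^2+O(r),\qquad g_0=h+|\dd y|^2+O(r).
\end{equation}
In $\R^q$ we have $\Delta r^{-c}=-c^2r^{-c-2}$. Hence, with $\mathcal L:=-\gamma\Delta_g+\Ric-\lambda$, there is $r_0>0$ such that
\[
\mathcal Lr^{-c}\geq\tfrac12\gamma c^2r^{-c-2}\qquad\text{for }0<r\leq r_0.
\]

We first construct $u$. By assumption there is a positive $u_0\in C^2(M)$ with $\mathcal Lu_0>0$. Let $\zeta\geq0$ be a cutoff supported in the tubular neighborhood and equal to $1$ on $\{r\leq r_0\}$. Fix $\eps>0$ so small that $\mathcal L(u_0+\eps\zeta r^{-c})>0$ on $\{r\geq r_0\}$, and put
\[
u:=\eps^{-1}\chi(r/\sigma-1)\,u_0+\zeta r^{-c}.
\]
On $\{\sigma\leq r\leq2\sigma\}$ we have $\mathcal Lu\geq\frac12\gamma c^2(2\sigma)^{-c-2}-C\eps^{-1}\sigma^{-2}$. So for small $\sigma$ we get $\mathcal Lu>0$ on $M\setminus L$, and $u=r^{-c}$ for $r\leq\sigma$.

Next we change the metric. For $\delta\ll\sigma$, let
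\[
\chi_\delta:=\chi\Big(\frac{\log r}{\log\delta}-1\Big),\qquad \tilde g:=(1-\chi_\delta)g+\chi_\delta g_0 .
\]
Then $\tilde g=g$ for $r\geq\delta$, and $\tilde g=g_0$ for $r\leq\delta^2$. On $\{r\leq\delta\}$ the metric $\tilde g$ is uniformly equivalent to $g$, and
\[
r|\partial\tilde g|+r^2|\partial^2\tilde g|\leq C/|\log\delta| .
\]
By \eqref{eq:block}, the $yy$-block of $\tilde g^{-1}$ is the identity up to $O(r)$. Hence, uniformly on $\{0<r\leq\delta\}$ as $\delta\to0$,
\[
r^2|\Ric_{\tilde g}|\to0,\qquad r^2u^{-1}\Delta_{\tilde g}u\to-c^2 .
\]
For small $\delta$ this gives $\cR(\tilde g,u)\geq\frac12\gamma c^2r^{-2}\tilde g\geq\lambda\tilde g$ on that set.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

We use the notation \eqref{eq:constants}. The round $\Sph^n$ has the form \eqref{eq:warped} with $f=\cos s$, $\rho=\sin s$, and $0\leq s\leq\pi/2$. A \emph{symmetric surgery of size $\eps$} on the great sphere $\{s=0\}$ is a smooth metric on $\Sph^{p+1}\times\Sph^m$ of the form \eqref{eq:warped}, with $s\in[s_*,\pi/2]$ for some real $s_*<\eps$, such that $f(s_*)=0$ and $(f,\rho)=(\cos s,\sin s)$ for $s\geq\eps$.

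\begin{proposition}\label{prop:sharp}
Let $3\leq q\leq n-1$ and $0<\gamma<\gamma_{n,q}$. If $\eps$ is small enough, every symmetric surgery of size $\eps$ has $\lambda_1(-\gamma\Delta+\Ric)<0$.
\end{proposition}
\begin{proof}
Constants in this proof depend only on $n,q,\gamma$. Suppose $\lambda_1\geq0$. The first eigenfunction $u$ depends only on $s$, and $\cR_0,\cR_1\geq0$. Put
\[
E:=(p-1)A+mB,\qquad Y:=E+2\kappa(A+W).
\]
From \eqref{eq:eigen} we obtain
\[
\frac{(fY)'}f+\cR_0+(2\kappa-1)\cR_1=\frac{(2\kappa-1)(p-1)}{f^2}-\mathcal Q,
\]
where
\begin{align*}
\mathcal Q&=(p-1)A^2+mB^2+(2\kappa-2)AE+2\kappa\Big(EW+\frac{W^2}\gamma\Big)\\
&=2\kappa\Big(\frac1\mu-\frac\gamma4\Big)E^2+\kappa^2(p-1)\Big(A-\frac E\mu\Big)^2+\frac{2\kappa}\gamma\Big(W+\frac{\gamma E}2\Big)^2 .
\end{align*}
The second equality follows by substituting $mB=E-(p-1)A$ and using the identities after \eqref{eq:constants}.

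Recall that $\gamma<4/\mu$. If $p=1$, we get $(fY)'\leq0$. If $p\geq2$, then $\mathcal Q$ is positive definite in $(E,A,W)$, so that $f(fY)'\leq C-C^{-1}(fY)^2$. As $s\to s_*$ we have $fY\to p-1+2\kappa$. In both cases $fY$ is therefore bounded above by a constant on $(s_*,\pi/2)$.

Let $v:=su'/u$. On $[\eps,1]$ the metric is round, and the bound on $fY$ gives
\[
v\leq-\frac m{2\kappa\gamma}+Cs,\qquad\text{where}\quad \frac m{2\kappa\gamma}>\frac{m\mu}{8\kappa}=\frac{m^2(\kappa+1)}8\geq m-1 .
\]
Hence there are constants $s_1,\delta>0$ with $v\leq-(m-1)-\delta$ on $[\eps,s_1]$. On this interval $\gamma\Delta u\leq(n-1)u$, which reads
\[
sv'\leq-v\big(v+m-1+O(s^2)\big)+O(s^2).
\]
After decreasing $s_1$ we get $sv'\leq-C^{-1}v^2$. So the positive function $1/|v|$, which is at most $1$, decreases at rate at least $C^{-1}$ in the variable $\log s$. This forces $\log(s_1/\eps)\leq C$.
\end{proof}

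Without symmetry, a lower bound on $\gamma$ of order $1/n$ is still necessary. The next proposition applies to $\Sph^p\times\Sph^q$ when $p\geq2$, and to an orientable quotient $(\Sph^2\times\Sph^{n-2})/\mathbb Z_2$ when $p=1$.

\begin{proposition}\label{prop:small}
Let $3\leq q\leq n-1$ and $0<\gamma<\frac1{n-2}$. Let $(M^n,g)$ be closed with $\Ric_g=g$, and let $L$ be a framed $(n-q)$-sphere that is not null-homotopic. Then the conclusion of Theorem \ref{thm:surgery} fails for some $\lambda<1$ and some $U$.
\end{proposition}
\begin{proof}
Otherwise the surgered manifold $M'$ has metrics $g_j$, equal to $g$ on $\{r\geq1/j\}$, with first eigenvalues larger than $1-1/j$. Since $L$ has zero capacity, these eigenvalues tend to $1$. Normalize the first eigenfunctions $u_j$ to be $1$ at a fixed point. By Harnack's inequality they subconverge, locally smoothly on $M\setminus L$, to a positive harmonic function. Again by zero capacity, this function is the constant $1$.

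We use the conformal change that converts spectral bounds into Bakry--\'Emery bounds, compare \cite{CMT23}. Put $\phi:=\gamma\log u_j$, $\tilde g_j:=e^{2\phi}g_j$, and $\psi:=(n-2)\phi$. Then
\[
\Ric_{\tilde g_j}+\nabla^2_{\tilde g_j}\psi=\cR(g_j,u_j)+\frac1\gamma|\dd\phi|_{g_j}^2g_j-(n-2)\,\dd\phi^2\geq\frac{\dd\psi^2}{N-n},
\]
where $N-n:=(n-2)^2/(\gamma^{-1}-n+2)\in(0,\infty)$. We measure volumes and areas with the weight $e^{-\psi}$. By weighted comparison geometry, see \cite{Lot03}, the function $J^{1/(N-1)}$ is concave along minimizing geodesics from a point or a hypersurface, where $J$ is the weighted Jacobian. Let $d_j$ be the distance of $\tilde g_j$, and let $M_t:=\{r\geq t\}$ for small fixed $t$. We draw two conclusions.

(a) \emph{For large $j$, every point of $M'$ is within $d_j$-distance $Nt$ of $M_t$.} Indeed, the boundary of $M'\setminus M_t$ has weighted mean curvature at least $1/t$.

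(b) \emph{$d_j\to d_g$ uniformly on $M_t\times M_t$.} By equicontinuity it suffices to consider fixed $x,y\notin L$. Clearly $\limsup d_j(x,y)\leq d_g(x,y)$. Suppose that $\lim d_j(x,y)<d_g(x,y)$ along a subsequence. Then there is a small ball $B_y$ around $y$ such that, for each small $\sigma>0$ and all large $j$, every minimizing geodesic from $x$ to $B_y$ crosses $\{r=\sigma\}$. These geodesics have bounded length, and they cross at a distance from $x$ that is bounded below. Concavity of $J^{1/(N-1)}$ then gives $|B_y|\leq C|\{r=\sigma\}|\leq C\sigma^{q-1}$, with $C$ independent of $\sigma$. This is false for small $\sigma$.

Let $\Phi:M\to\R^k$ be a smooth embedding with $1$-Lipschitz components $\Phi^a$. The functions
\[
\Phi^a_j(x):=\min_{y\in M_t}\big(\Phi^a(y)+d_j(x,y)\big)
\]
are $1$-Lipschitz on $(M',d_j)$, and by (b) they converge uniformly to $\Phi^a$ on $M_t$. By (a), for small $t$ and large $j$ the image of $\Phi_j$ lies in a tubular neighborhood of $\Phi(M)$. Projecting, we obtain a map $M'\to M$ whose restriction to $M_t$ is homotopic to the inclusion. A parallel copy of $L$ in $M_t$ bounds a disc in $M'$. Hence $L$ is null-homotopic in $M$, a contradiction.
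\end{proof}

\section{The surgery statement: Proof of Theorem \ref{thm:surgery}}\label{sec:surgery}

We keep the notation \eqref{eq:constants}. For $\tau\geq0$ define
\[
\beta(\tau):=1+\kappa\tau,\qquad d(\tau):=p\tau+m\beta-1=\tau\mu+(1-\tau)(m-1),
\]
and
\[
P_0:=\frac{\gamma d^2}4-p\tau(\tau-1)-m\beta(\beta-1),\qquad
P_1:=\frac{\gamma d^2}4-\tau d,\qquad
P_2:=\frac{\gamma d^2}4-\beta d .
\]
If $f,\rho,u$ are constant multiples of $s^\tau,s^\beta,s^{-d/2}$, then $H=(d+1)/s$ and $s^2D=-\gamma d^2/4$. So \eqref{eq:eigen} becomes
\begin{equation}\label{eq:horn}
s^2\cR_0=P_0,\qquad s^2\cR_1=P_1+(p-1)\frac{s^2}{f^2},\qquad s^2\cR_2=P_2+(m-1)\frac{s^2}{\rho^2}.
\end{equation}
The value $\tau=0$ corresponds to the normal form of Lemma \ref{lem:normal}. The following lemma says that $\tau$ can be moved from $0$ to a value beyond $1$. It is the only place where the hypothesis on $\gamma$ is used.

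\begin{lemma}\label{lem:exponents}
Let $\gamma>\gamma_{n,q}$. There are $\eta>0$ and $0<\tau_0<1<\tau_1$ such that
\[
P_0,P_1\geq2\eta\ \text{ on }[0,\tau_1],\qquad P_2+m-1\geq2\eta\ \text{ on }[0,\tau_0].
\]
\end{lemma}
\begin{proof}
Let $0\leq\tau\leq1$. Then $d>0$ and $d\geq\tau\mu$. Since $\gamma>4/\mu$,
\[
P_1>d\Big(\frac d\mu-\tau\Big)\geq0 .
\]
Expanding, and using $m\kappa^2=p+m-1$, we find
\[
P_0-P_1=\tau d-p\tau(\tau-1)-m\beta(\beta-1)=m\kappa(\kappa-1)\,\tau(1-\tau)\geq0 .
\]
Finally, $P_2(0)+m-1=\gamma(m-1)^2/4>0$. The lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
After increasing $\lambda$ slightly, it suffices to find a metric and a positive function satisfying \eqref{eq:R} on the surgered manifold.

\smallskip
\textbf{Step 1: normal form.} By uniqueness of tubular neighborhoods, we may assume that the surgery is defined by the normal exponential map and an orthonormal framing. Apply Lemma \ref{lem:normal} with the unit round metric on $L\cong\Sph^p$ and the connection for which the framing is parallel. Writing $s=r$, on some tube $\{0<s\leq2s_1\}$ we then have \eqref{eq:warped} with
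\[
f=1,\qquad\rho=s,\qquad u=s^{-(m-1)/2}.
\]
Decrease $s_1$ so that the tube lies in $U$ and $\eta s_1^{-2}>\lambda$.

\smallskip
\textbf{Step 2: the horn.} For a large parameter $T$ put
\[
\tau(s):=\tau_1\,\chi\Big(\frac1T\log\frac{s_1}s\Big).
\]
Redefine $f,\rho,u$ on $(0,s_1]$, keeping their values at $s_1$, by
\[
\frac{f'}f=\frac{\tau(s)}s,\qquad\frac{\rho'}\rho=\frac{\beta(\tau(s))}s,\qquad\frac{u'}u=-\frac{d(\tau(s))}{2s}.
\]
They are smooth across $s_1$. Since $|s\tau'|\leq C/T$, the three identities \eqref{eq:horn} hold up to errors $O(1/T)$, uniformly on $(0,s_1]$. By Lemma \ref{lem:exponents}, $s^2\cR_0\geq\eta$ and $s^2\cR_1\geq\eta$ for large $T$.

To estimate $\cR_2$, observe that
\[
\log\frac s{\rho(s)}=\kappa\int_s^{s_1}\frac{\tau(t)}t\,\dd t=\kappa\tau_1T\int_0^{T^{-1}\log(s_1/s)}\chi(x)\,\dd x\geq0 .
\]
Where $\tau(s)\leq\tau_0$, this gives $s^2\cR_2\geq P_2+m-1-O(1/T)\geq\eta$. Where $\tau(s)\geq\tau_0$, the last integral is bounded below by a positive constant independent of $T$. There $s/\rho\to\infty$ uniformly as $T\to\infty$, while $P_2$ is bounded and $m\geq2$. We can therefore fix $T$ such that
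\[
\cR_0,\ \cR_1,\ \cR_2\geq\eta s^{-2}>\lambda\qquad\text{on }(0,s_1].
\]

\smallskip
\textbf{Step 3: the cap.} For $s\leq s_1e^{-T}$, the functions $f,\rho,u$ are constant multiples of powers of $s$. The exponents of $f$ and $\rho$ satisfy $1<\tau_1<\beta(\tau_1)$. Take $s_0$ in this range and let $\ell=f(s_0)$. As $s_0\to0$,
\begin{equation}\label{eq:scales}
\frac\ell{s_0}\to0,\qquad f'(s_0)\to0,\qquad\frac{\rho(s_0)}\ell\to0 .
\end{equation}
Discard $\{s<s_0\}$ and attach the cap \eqref{eq:cap}. At $s_0$, both $\rho'/\rho$ and $u'/u$ are $O(1/s_0)$. Hence on the cap $\rho=(1+o(1))\rho(s_0)$ and $u=(1+o(1))u(s_0)$, and the four quantities
\[
\frac{\rho''}\rho,\qquad\frac{\rho'}{(s-s_*)\rho},\qquad\frac{u''}u,\qquad\frac{u'}{(s-s_*)u}
\]
are $O(\ell^{-1}s_0^{-1})=o(\ell^{-2})$. Also $0\leq A\leq(s-s_*)^{-1}$, and $\dd s^2+f^2g_1$ has constant sectional curvature $(2\ell)^{-2}$. It follows that, uniformly on the cap,
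\[
\ell^2\cR_0\to\frac p4,\qquad \ell^2\cR_1\to\frac p4,\qquad \ell^2\cR_2=(m-1)\frac{\ell^2}{\rho^2}+o(1)\to\infty .
\]
Since $p\geq1$, all three eigenvalues exceed $\lambda$ for small $s_0$. By \eqref{eq:scales} we also have $f'(s_0^+)<\sqrt3/2=f'(s_0^-)$, so Lemma \ref{lem:corner} removes the corner.

The region $\{s_*\leq s\leq s_1\}$ is $\D^{p+1}\times\Sph^m$, attached by the given framing. We have thus obtained \eqref{eq:R} on the surgered manifold. The metric has been changed only in a compact part of $U$, so it is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:class} and of Corollaries \ref{cor:sum} and \ref{cor:question}}\label{sec:class}

\subsection{Blowing up a submanifold}\label{sec:blowup}
Let $F$ be $\CP^k$ or $\HP^k$, with $k\geq2$, and let $q\geq4$ be its real dimension. Let $K$ be the group of isometries of $F$ fixing a point $o$. It acts orthogonally on $T_oF=\R^q$ and preserves the Hopf fibration of $\Sph^{q-1}$. The complement $Z$ of a small open ball around $o$ is $K$-equivariantly the disc bundle of this fibration.

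Let $L\subset M$ be a compact submanifold of codimension $q$, possibly disconnected, whose normal bundle is $P\times_K\R^q$ for a principal $K$-bundle $P$. The \emph{blow-up} of $M$ along $L$ is obtained by replacing the tube $P\times_K\D^q$ with $P\times_KZ$.

\begin{proposition}\label{prop:blowup}
Let $\gamma>0$, let $(M,g)$ be complete with $\lambda_1(-\gamma\Delta+\Ric)>\lambda$, and let $U$ be a neighborhood of $L$. Then the blow-up has a complete metric which equals $g$ on $M\setminus U$ and satisfies $\lambda_1(-\gamma\Delta+\Ric)>\lambda$.
\end{proposition}

The use of Berger spheres on $Z$ goes back to \cite{Per97,Bur19}, and cones with slowly varying links are used in \cite{CN13}. For weighted Ricci curvature, local blow-ups at points appear in \cite{HNW23,RT24}.

\begin{proof}
Let $c=\frac{q-2}2$. We first construct a $K$-invariant pair $(g_Z,u_Z)$ on $Z$ such that
\begin{equation}\label{eq:model}
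\cR(g_Z,u_Z)>0,\qquad\Delta u_Z<0,
\end{equation}
and such that, near $\partial Z$, it agrees with the Euclidean metric and $r^{-c}$ near $\partial\D^q$.

Let $g_1,g_2$ be the vertical and horizontal parts of the round metric on $\Sph^{q-1}$. For $b\in(0,1)$, the metric
\[
g^b:=\dd t^2+4b^2\sin^2\Big(\frac t{2b}\Big)g_1+g_2,\qquad0\leq t\leq\frac{\pi b}3,
\]
makes $Z$ a Riemannian submersion over $\CP^{k-1}$ or $\HP^{k-1}$. Its fibers are totally geodesic spherical caps, and they shrink homothetically as $b\to0$. Base and fibers have positive Ricci curvature. By the formulas for the canonical variation \cite[9.70]{Bes87}, we can fix $b$ so that $\Ric_{g^b}>0$. By the same formulas, the Berger metrics $a^2g_1+g_2$ have positive Ricci curvature for $0<a\leq1$.

For small $\theta>0$ there is therefore a smooth path $(h_t)_{t\in[0,1]}$ of $K$-invariant metrics on $\Sph^{q-1}$ with
\[
h_0=\theta^2(b^2g_1+g_2),\qquad h_1=g_1+g_2,\qquad\Ric_{h_t}\geq(q-2)h_t .
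\]
To obtain it, first increase $b$ to $1$ and then increase $\theta$ to $1$. Each cone $\dd s^2+s^2h_t$ has nonnegative Ricci curvature, and on it $u=s^{-c}$ satisfies $\Delta u=-c^2s^{-2}u$. On $\{s\geq1\}$ consider
\[
\dd s^2+s^2h_{\chi(T^{-1}\log s)},\qquad u=s^{-c}.
\]
After rescaling, each dyadic annulus is $O(1/T)$-close in $C^2$ to an annulus in one of these cones. So \eqref{eq:model} holds if $T$ is large, depending on $\theta$. The metric is Euclidean for $s\geq e^T$.

At $s_0=1$ this metric agrees to infinite order with \eqref{eq:warped} for $f=\theta bs$ and $\rho=\theta s$. Shifting the argument of $\chi$ slightly, we may assume that they agree near $s_0$. Attach the cap \eqref{eq:cap}. On the cap $H\geq0$, $u'\leq0$, and $u''<0$, so $\Delta u<0$. As $\theta\to0$, the metric of the cap multiplied by $\theta^{-2}$ converges smoothly to $g^b$, and $u$ converges smoothly to $1$. Hence $\cR>0$ on the cap for small $\theta$. Since $f'(1^+)=\theta b<\sqrt3/2$, Lemma \ref{lem:corner} removes the corner. Truncating in the Euclidean region and rescaling gives $(g_Z,u_Z)$.

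Now increase $\lambda$ slightly, and apply Lemma \ref{lem:normal} with a metric on $L$ and a connection on $P$. For small $\delta$, replace $\{r\leq\delta\}$ with $P\times_KZ$. Give it the connection metric with the same base metric, the same connection, and fibers $\delta^2g_Z$, and put $u=\delta^{-c}u_Z$ there. The gluing is smooth. As $\delta\to0$, the new piece, rescaled by $\delta^{-2}$, converges locally smoothly to the product $\R^{n-q}\times Z$, uniformly along $L$. On the product, $\cR$ equals $\cR(g_Z,u_Z)$ along $Z$ and $-\gamma\Delta u_Z/u_Z$ along $\R^{n-q}$. By \eqref{eq:model}, the eigenvalues of $\cR$ on the new piece are at least $C^{-1}\delta^{-2}$, which exceeds $\lambda$ for small $\delta$.
\end{proof}

\subsection{The bordism argument}
Fix $n\geq5$. Let $\cG$ be the class of manifolds obtained from $\Sph^n$ by finitely many blow-ups and surgeries of codimension between $3$ and $n-1$. They are closed and connected. The goal of this subsection is the following purely topological statement.

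\begin{proposition}\label{prop:top}
Let $M^n$ be closed and simply connected. If $M$ is not spin, or if $M$ is spin and $\alpha(M)=0$, then $M\in\cG$.
\end{proposition}

We follow the scheme of \cite{GL80,Sto92}, while avoiding connected sums.

\begin{lemma}\label{lem:bordism}
Let $M_0\in\cG$, and let $M$ be closed and simply connected. Assume that $M_0$ and $M$ are spin bordant, or that they are oriented bordant and $M$ is not spin. Then $M\in\cG$.
\end{lemma}
\begin{proof}
Surgeries on suitably framed circles make $M_0$ simply connected without changing its bordism class. They have codimension $n-1$, so we stay in $\cG$. By the proofs of \cite[Theorems B and C]{GL80}, there is a simply connected bordism from $M_0$ to $M$ that is built from $M_0\times[0,1]$ with handles of index at most $n-2$. By \cite[Theorem 8.1]{Mil65}, the $0$-handles can be cancelled and the $1$-handles can be traded for $3$-handles. Since $3\leq n-2$, all indices $j$ then satisfy $2\leq j\leq n-2$. A $j$-handle changes the boundary by a surgery of codimension $n-j+1$, which lies between $3$ and $n-1$.
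\end{proof}

A \emph{pointed projective bundle} is a closed manifold of the form $P\times_KF$, with $F$ and $K$ as in Section \ref{sec:blowup}. It has a section, given by the point $o$. We use two known descriptions of bordism groups.
\begin{enumerate}
\item[(S)] Every element of the kernel of $\alpha:\Omega^{\mathrm{Spin}}_n\to KO_n$ is represented by an $\HP^2$-bundle with structure group $PSp(3)$ over a closed spin manifold \cite{Sto92,KS93}.
\item[(O)] The ring $\Omega_*^{SO}$ is generated by total spaces of $\CP^k$-bundles, $k\geq1$, of two kinds. The first kind are projectivizations of complex vector bundles over closed oriented manifolds, namely projective spaces and Milnor hypersurfaces. The second kind, the torsion generators of Dold and Wall, have structure group generated by complex conjugation. See \cite{Wal60} and the proof of \cite[Theorem C]{GL80}.
\end{enumerate}

\begin{lemma}\label{lem:sections}
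The group $\ker\alpha\subset\Omega_n^{\mathrm{Spin}}$ is generated by spin pointed projective bundles, and $\Omega_n^{SO}$ is generated by oriented ones.
\end{lemma}
\begin{proof}
In the spin case let $G=PSp(3)$ and $K=(Sp(2)\times Sp(1))/\{\pm1\}$. By (S), it suffices to show that $\Omega^{\mathrm{Spin}}_*(BK)\to\Omega^{\mathrm{Spin}}_*(BG)$ is onto. The map $BK\to BG$ is a bundle whose fiber $\HP^2$ has Euler characteristic $3$. By the Becker--Gottlieb transfer \cite{BG75}, it is onto in every homology theory after inverting $3$.

Now invert $2$ instead. Then $BSp(3)\to BG$ is a homology equivalence, and $\Omega_*^{\mathrm{Spin}}$ is concentrated in even degrees. The map $BSp(1)^3\to BSp(3)$ is onto in homology, and both spaces have free homology concentrated in even degrees. Their Atiyah--Hirzebruch spectral sequences therefore collapse, and $BSp(1)^3\to BG$ is onto in spin bordism with $2$ inverted. This map factors through $BK$. So the cokernel in question vanishes after inverting $2$ and also after inverting $3$. Hence it is zero.

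In the oriented case, the product of a pointed projective bundle with a closed manifold is again one. So it suffices to treat the generators in (O). Those with $k=1$ are linear sphere bundles, which bound. Those of the second kind are pointed, since conjugation has fixed points. For those of the first kind, note that $\Omega_*^{SO}(BU(1)^{k+1})\to\Omega_*^{SO}(BU(k+1))$ is onto, because oriented bordism is a complex oriented theory. Up to bordism the vector bundle is thus a sum of line bundles, and its projectivization is pointed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:top}]
We work in spin bordism if $M$ is spin, and in oriented bordism otherwise. By Lemma \ref{lem:bordism} it suffices to represent $[M]$ by a member of $\cG$. The zero class is represented by $\Sph^n$. By Lemma \ref{lem:sections}, it remains to prove the following: if $M_0\in\cG$ and $X=P\times_KF$ is a pointed projective bundle, both with structures of the kind considered, then $[M_0]+[X]$ is represented in $\cG$. The class $-[X]$ is covered by reversing the structure on $X$.

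Write
\[
X=X_1\cup X_2,\qquad X_1:=P\times_K\D^q,\quad X_2:=P\times_KZ .
\]
The double $S=X_1\cup(-X_1)$ is null-bordant. Let $L$ be the zero section of its second half. Blowing up $S$ along $L$ gives $X$.

Perform surgeries on $0$-spheres and circles in $M_0\sqcup S$, compatibly with the structure, to obtain a connected and simply connected manifold $M_1$. Since $L$ has codimension at least $4$, these surgeries can be taken disjoint from $L$, and hence from the second half of $S$. In the oriented case we also take the connected sum with the nontrivial linear $\Sph^{n-2}$-bundle over $\Sph^2$. That bundle bounds, and it makes $M_1$ non-spin. These operations serve only to define $M_1$.

We have $[M_1]=[M_0]$, so $M_1\in\cG$ by Lemma \ref{lem:bordism}. Its blow-up along $L$ also lies in $\cG$. This blow-up is the result of applying the same operations to $M_0\sqcup X$, so it represents $[M_0]+[X]$.
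\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:class}]
We have $\Scal\geq n\Ric$, and \eqref{eq:window} gives $n\gamma\leq\frac{4(n-1)}{n-2}$. Hence, for every $\varphi$,
\begin{equation}\label{eq:yamabe}
\int_M\frac{4(n-1)}{n-2}|\nabla\varphi|^2+\Scal\,\varphi^2\geq n\int_M\gamma|\nabla\varphi|^2+\Ric\,\varphi^2 .
\end{equation}
Under (1) the conformal Laplacian is therefore positive, which gives (2). The implication $(2)\Rightarrow(3)$ is the theorem of Lichnerowicz and Hitchin \cite{Hit74}, and $(4)\Rightarrow(1)$ is trivial.

Assume (3) and $\gamma>\gamma_{n,3}$, and fix $\delta>0$. By Proposition \ref{prop:top}, $M$ is obtained from $\Sph^n$ by finitely many operations. By \eqref{eq:order}, each of them is covered by Theorem \ref{thm:surgery} or Proposition \ref{prop:blowup}. Start from the round metric, take $\lambda=n-1-\delta$, and choose the successive neighborhoods $U$ so that their volumes add up to less than $\delta$. We obtain a metric on $M$ with $\lambda_1(-\gamma\Delta+\Ric)>n-1-\delta$ and volume larger than $|\Sph^n|-\delta$. Rescaling, and taking $\delta$ small, gives (4).
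\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
If neither summand is simply connected, then $\pi_1(M_1\#M_2)$ is infinite. By \cite{AX24} and \eqref{eq:order}, no metric as in the statement exists.

If $M_2$ is simply connected, then $M_2\in\cG$ by Theorem \ref{thm:class} and Proposition \ref{prop:top}. Each operation leading from $\Sph^n$ to $M_2$ can be performed away from a ball. The same operations then lead from $M_1=M_1\#\Sph^n$ to $M_1\#M_2$. We conclude by Theorem \ref{thm:surgery} and Proposition \ref{prop:blowup} with $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:question}]
Theorem \ref{thm:class} gives $(1)\Rightarrow(2)$. Conversely, assume (2), and let $(M,g)$ be closed and simply connected with $\lambda_1(-\gamma\Delta+\Ric)\geq0$. By \eqref{eq:yamabe}, the first eigenvalue of the conformal Laplacian is nonnegative. If it is positive, then (2) applies. If it is zero, equality holds in \eqref{eq:yamabe} for the positive first eigenfunction, so $\Scal=n\Ric$ everywhere. Then $g$ is Einstein, and its constant scalar curvature equals that first eigenvalue. Thus $g$ is Ricci-flat.
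\end{proof}

\end{document}
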